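\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand\thmname{}
\newtheorem*{named}{\thmname}
\newenvironment{namedtheorem}[1]{\renewcommand\thmname{#1}\begin{named}}{\end{named}}

\newcommand\rk{\operatorname{rk}}
\newcommand\pr{\operatorname{pr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\oo{^\circ}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\Cc{\mathbb C}
\newcommand\Qq{\mathbb Q}
\newcommand\Zz{\mathbb Z}

\title{A strong embedding theorem for\\ groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a simple $L^*$-group of finite Morley rank and odd type with a
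strongly embedded subgroup has Pr\"ufer $2$-rank at most eight. Nothing is
assumed about simple sections of degenerate type, their automorphisms, or
unipotent torsion. It follows that the generation theorem of Burdges and
Cherlin holds for all simple $L^*$-groups of Pr\"ufer $2$-rank at least nine.
We also give a version with no inductive hypothesis. In the ranks from two to
eight, we show that strong embedding forces a maximal $2$-torus to act with
finite kernel on a simple group without involutions.
\end{abstract}

\section*{Introduction}

\subsection*{Groups of finite Morley rank}

The Algebraicity Conjecture of Cherlin and Zilber predicts that every infinite
simple group of finite Morley rank is algebraic over an algebraically closed
field. By \cite{ABC,BBC}, a counterexample is of one of two kinds. Either it has
no involutions ({\em degenerate type}), or its Sylow $2$-subgroups are finite
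extensions of a nontrivial $2$-torus $\Zz(2^\infty)^r$ ({\em odd type}). The
integer $r$ is the Pr\"ufer $2$-rank $\pr_2(G)$.

No analogue of the Feit--Thompson theorem is known, so one would like to
classify the groups with involutions without first eliminating degenerate type.
In even type this was achieved in \cite{ABC}. In odd type the appropriate
setting is that of {\em $L^*$-groups}, in which each proper definable infinite
simple section is algebraic or of degenerate type. In the narrower class of
{\em $K^*$-groups}, all these sections are required to be algebraic.

\subsection*{Strong embedding and generation}

A proper definable subgroup $M$ of $G$ is {\em strongly embedded} if it has
involutions but shares none with any conjugate $M^g$, $g\notin M$. One expects
that a connected group of odd type with such a subgroup has Pr\"ufer $2$-rank
one. Burdges, Cherlin and Jaligot proved this for minimal connected simple
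groups \cite{BCJ}. Together with \cite{BBN}, their result is the last step in
the proof that simple $K^*$-groups of Pr\"ufer $2$-rank at least three are
algebraic \cite{Bu}.

For a four-group $U\le G$, put
$$\Gamma_U=\gen{C\oo(v):v\in U^\#}.$$
Let $G$ be a simple $L^*$-group of odd type containing an elementary abelian
group of order $8$. Burdges and Cherlin \cite{BC} showed that if $\Gamma_U<G$,
or if the weak $2$-generated core of $G$ is proper, then $G$ has a strongly
embedded subgroup. They reached a contradiction for $K^*$-groups, and for groups
without unipotent torsion. They left the general case open. The obstacle is that
\cite{BCJ} rests on the theory of solvable groups, whereas $M$ may now involve
arbitrary simple groups of degenerate type. Strong embedding also remains as an
alternative in their later work on $L^*$-groups \cite{BC22}, and the problem is
discussed in \cite[\S3 and Appendix A]{Ch}.

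We solve it in all but seven Pr\"ufer ranks.

\begin{namedtheorem}{Strong Embedding Theorem}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type. If $G$ has a
strongly embedded subgroup, then $\pr_2(G)\le 8$.
\end{namedtheorem}

\begin{namedtheorem}{$L^*$ Generation Theorem}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type with
$\pr_2(G)\ge 9$. Then $\Gamma_U=G$ for every four-group $U\le G$, and the weak
$2$-generated core of $G$ is $G$.
\end{namedtheorem}

\subsection*{Variation: arbitrary groups}

Very little of the $L^*$ hypothesis is used.

\begin{namedtheorem}{Theorem \ref{general}}
Let $G$ be a connected group of finite Morley rank and odd type with a strongly
embedded subgroup $M$, and suppose that $r=\pr_2(G)\ge 9$. Then $M$ has a
nonalgebraic definable simple section of Pr\"ufer $2$-rank $r$.
\end{namedtheorem}

Thus a group of least Morley rank among all nonalgebraic simple groups of
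Pr\"ufer $2$-rank at least nine would have no strongly embedded subgroup.

\subsection*{Variation: small Pr\"ufer rank}

We do not settle the ranks $2\le r\le 8$. The method does give a severe
restriction there.

\begin{namedtheorem}{Theorem \ref{small}}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type with a
strongly embedded subgroup $M$, and suppose that $\pr_2(G)\ge2$. Then a maximal
$2$-torus of $M$ acts with finite kernel on some definable simple section of $M$
of degenerate type.
\end{namedtheorem}

In the draft \cite{BC22} it is assumed that definable automorphism groups of
simple sections of degenerate type are again of degenerate type. The conclusion
there is that a simple $L^*$-group of odd type and Pr\"ufer $2$-rank at least
three is algebraic or has a strongly embedded subgroup. Theorem \ref{small}
removes the second alternative.

\subsection*{Contents}

The proof compares two statements about conjugacy classes in $M$. The first is
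proved in \S\ref{sec:se}, after some preliminaries. We write $I(M)$ for the set
of involutions of $M$ and $d(y)$ for the definable hull of $y$.

\begin{namedtheorem}{Theorem \ref{subnormal}}
Let $G$ be a connected group of finite Morley rank with a disconnected strongly
embedded subgroup $M$. Let $y\in M$ be inverted by an involution of $M$, with no
involution in $d(y)$. If $\rk y^M\le\rk I(M)$, then $\gen{y^M}$ is a connected
definable subnormal subgroup of $G$.
\end{namedtheorem}

The point is that such an element turns a two-point stabilizer on $G/M$ into one
of larger rank.

The second statement is that such an element $y\ne1$ exists when $r\ge9$. A
$2$-torus acting on a group without involutions has finitely many ``roots'',
which form a weighted configuration in $\mathbb P^{r-1}(\Qq_2)$. The class of a
generic root element can be large only if many lines through its root contain
two further roots (\S\ref{sec:roots}). In high dimension, an inequality of
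Sylvester--Gallai type prevents this from happening at every root
(\S\ref{sec:sg}). The small ranks are treated in \S\ref{sec:small}, after which
we deduce the two main theorems.

\section{Preliminaries}

Groups and actions are definable in a structure of finite Morley rank, except
that $2$-tori need not be definable. We write $\hat O(G)$ for the largest
connected definable normal subgroup of $G$ without involutions. Zilber's
indecomposability theorem and the basic properties of $F^*(G)=F(G)E(G)$ are used
freely; see \cite{BN}.

\subsection{Involutions}

\begin{fact}[\cite{BN,ABC}]\label{basic}
Let $J$ be a group of finite Morley rank.
\begin{enumerate}
\item If a definable section of $J$ has an involution, so does $J$.
\item If $J$ has no involutions, each $x\in J$ has a unique square root, and it
lies in $d(x)$.
\item The maximal $2$-tori of $J$ are conjugate. If $T$ is one of them, then
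$N\oo(T)=C\oo(T)$, and elements of $T$ conjugate in $J$ are conjugate in $N(T)$.
\end{enumerate}
\end{fact}

In particular, if $g$ inverts $z$ and $z^2\neq1$, then $d(g)$ has a definable
subgroup of index two, and so contains an involution.

\begin{fact}[{\cite[Theorem 1]{BBC}}]\label{BBC}
A connected group of finite Morley rank with finite Sylow $2$-subgroups has no
involutions.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{BCss}}]\label{generic}
If $a$ is a generic element of a connected group of finite Morley rank, then
$d(a)$ contains a maximal $2$-torus of the group.
\end{fact}

\begin{fact}[{\cite[Theorem 10.19]{BN}}]\label{se}
If $M$ is strongly embedded in $G$, then $M$ contains a Sylow $2$-subgroup of
$G$, and each of $G$ and $M$ has a single conjugacy class of involutions.
\end{fact}

\subsection{Rank formulas}

The next two lemmas are the rank versions of formulas of Brauer and Wielandt for
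finite groups, and of Borel for transformation groups.

\begin{lemma}\label{BW}
Let $J$ be a group of finite Morley rank without involutions.
\begin{enumerate}
\item If an involution $i$ acts on $J$, then the involutions of the coset $iJ$
form one $J$-class. The elements of $J$ inverted by $i$ form a set of rank
$\rk J-\rk C_J(i)$.
\item If a four-group $U$ acts on $J$, then
$$\rk J+2\rk C_J(U)=\sum_{v\in U^\#}\rk C_J(v).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the semidirect product. The set $X$ of involutions in $iJ$ consists of
the elements $ix$ with $x^i=x^{-1}$. For $a,b,m\in X$, the equation $a^m=b$ says
that $(am)^2=ab$. So given $a$ and $b$ it has exactly one solution
$m=a(ab)^{1/2}$, their {\em midpoint}. As $(ab)^{1/2}$ conjugates $a$ to $b$, we
have (1).

Let $U=\{1,i,j,k\}$. Send $a\in X$ to the midpoint of $a$ and $a^j$. This is a
$C_J(j)$-equivariant map to $X\cap C(j)$, which is a single $C_J(j)$-class by
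(1). The fiber over $i$ is $X\cap C(k)$. Hence
$$\rk J-\rk C_J(i)=(\rk C_J(j)-\rk C_J(U))+(\rk C_J(k)-\rk C_J(U)),$$
which is (2).
\end{proof}

A {\em wall} of a finite elementary abelian $2$-group is a subgroup of index two.
A {\em wall} of a $2$-torus is a subtorus of Pr\"ufer corank one.

\begin{lemma}\label{Borel}
In a group of finite Morley rank, let $J$ be a definable subgroup without
involutions, normalized by a finite elementary abelian $2$-group or a $2$-torus
$A$. Then
$$\rk J-\rk C_J(A)=\sum_B\bigl(\rk C_J(B)-\rk C_J(A)\bigr),$$
where $B$ runs over the walls of $A$. Only finitely many terms are nonzero.
\end{lemma}

\begin{proof}
We use induction on $\rk J$, and may suppose $J$ connected. Let $A_0=C_A(J)$. A
wall $B$ with $BA_0=A$ contributes nothing, and the other walls correspond
bijectively to the walls of $A/A_0$. So we may suppose that $A$ acts faithfully.
If $A$ contains no four-group, the formula is trivial.

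Otherwise fix a four-group $U\le A$. Each wall $B$ contains some $v\in U^\#$, and
then the terms indexed by $B$ for $J$ and for $C_J(v)$ agree. So the sum is
finite by induction. Let $f(J)$ be the difference of the two sides. Applying
Lemma \ref{BW} to $J$, to $C_J(A)$ and to each $C_J(B)$ gives
$$f(J)+2f(C_J(U))=\sum_{v\in U^\#}f(C_J(v)).$$
All terms other than $f(J)$ vanish by induction.
\end{proof}

\section{Strongly embedded subgroups}\label{sec:se}

In this section $G$ is a connected group of finite Morley rank with a strongly
embedded subgroup $M$, and
$$e=\rk I(M).$$
Let $G$ act on the set $\Omega$ of right cosets of $M$. Each involution fixes
exactly one point. For distinct $\alpha,\beta\in\Omega$, let $I_\alpha$ be the
set of involutions of the stabilizer $G_\alpha$, let
$D_{\alpha\beta}=G_\alpha\cap G_\beta$, and let $W_{\alpha\beta}$ be the set of
involutions interchanging $\alpha$ and $\beta$. The group $D_{\alpha\beta}$ has
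no involutions.

\subsection{Two-point stabilizers}

Part (1) below is the starting point of Bender's analysis in the finite case
\cite{Be}. Part (2) is an argument from \cite{BBC}.

\begin{lemma}\label{midpoint}
\leavevmode
\begin{enumerate}
\item If $\alpha\ne\beta$ and $i\in I_\alpha$, then $w\mapsto i^w$ is a bijection
from $W_{\alpha\beta}$ to $I_\beta$.
\item If $i\in I_\alpha$, then $C(i)\le G_\alpha\oo$.
\item If a connected definable subgroup $J$ without involutions is normalized by
a four-group of $G_\alpha$, then $J\le G_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\in I_\beta$. An involution of $d(ij)$ would commute with $i$ and $j$,
and so fix $\alpha$ and $\beta$. Hence there is none. If $a$ is the square root
of $ij$ in $d(ij)$, then $i^a=j$, and $w=ia$ is an involution with $i^w=j$. Any
such involution lies in $W_{\alpha\beta}$.

Suppose $w'\ne w$ is another one. Then $z=ww'$ lies in $D_{\alpha\beta}$, so
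$z^2\neq1$. It is centralized by $i$ and inverted by $w$. But $i$ and $w$ fix
different points, so by the first paragraph they are conjugate in the definable
group $\{g:z^g=z^{\pm1}\}$. As $C(z)$ is normal in that group, this is
impossible.

(2) Clearly $C(i)\le G_\alpha$. By (1), multiplication is a bijection from
$C(i)\times(I(G)\setminus I_\alpha)$ to $G\setminus G_\alpha$. The latter set has
Morley degree one, so $C(i)$ is connected.

(3) The involutions of the four-group have the same centralizers in $J$ and in
$J\cap G_\alpha$. By Lemma \ref{BW}, these two groups have the same rank.
\end{proof}

The following lemma is the key to the paper.

\begin{lemma}\label{growth}
Suppose that $M$ is disconnected. Let $\alpha\ne\beta$, and let $x\in G_\alpha$
satisfy $\rk x^{D_{\alpha\beta}}<e$. If $\gamma=\beta^x$ is different from
$\beta$, then
$$\rk D_{\beta\gamma}>\rk D_{\alpha\beta}.$$
\end{lemma}

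\begin{proof}
Let $Q=C_{D_{\alpha\beta}}(x)$. Then $Q\le D_{\beta\gamma}$ and
$\rk Q>\rk D_{\alpha\beta}-e$.

For $w\in W_{\beta\gamma}$ the element $xw$ fixes $\beta$. Set
$$W^*=\{w\in W_{\beta\gamma}:xw\notin G_\beta\oo\}.$$
Fix $i\in I_\beta$. By Lemma \ref{midpoint}(1), the map $w\mapsto i^{xw}$ is a
bijection from $W_{\beta\gamma}$ to $I_\beta$. By Lemma \ref{midpoint}(2),
$I_\beta$ is the union of $|M:M\oo|\ge2$ classes under $G_\beta\oo$, each of rank
$e$. The preimage of a class not containing $i$ lies in $W^*$. So $\rk W^*=e$.

We claim that $w'w\notin Q$ for distinct $w,w'\in W^*$. Otherwise $z=w'w$ is
centralized by $x$ and inverted by $w$, and hence inverted by $xw$. As $z^2\ne1$,
there is an involution $v\in d(xw)\le G_\beta$. Then $xw\in C(v)\le G_\beta\oo$,
contrary to $w\in W^*$.

Fix $w_0\in W_{\beta\gamma}$. By the claim, $(w,q)\mapsto w_0wq$ is an injection
from $W^*\times Q$ to $D_{\beta\gamma}$. Hence $\rk D_{\beta\gamma}\ge e+\rk Q$.
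\end{proof}

\subsection{Subnormality}

We exploit Lemma \ref{growth} by a maximal intersection argument. It is modeled
on the proofs of the Baer--Suzuki theorem and of Wielandt's subnormality criteria
\cite{AL,Wi}.

\begin{theorem}\label{subnormal}
Let $G$ be a connected group of finite Morley rank with a disconnected strongly
embedded subgroup $M$. Let $y\in M$ be inverted by an involution of $M$, with no
involution in $d(y)$. If $\rk y^M\le\rk I(M)$, then $\gen{y^M}$ is a connected
definable subnormal subgroup of $G$.
\end{theorem}

\begin{proof}
We may suppose $y\ne1$. The involution inverting $y$ lies in $M\oo$, by Lemma
\ref{midpoint}(2). So the connected definable group $[M\oo,y^M]$ contains $y^2$,
hence $y$, and it equals $\gen{y^M}$. For $\alpha=Mg$ put
$\mathcal C_\alpha=y^{Mg}$ and $L_\alpha=\gen{\mathcal C_\alpha}$.

We show first that
\begin{equation}\label{strict}
\rk x^{D_{\alpha\beta}}<e\qquad(x\in\mathcal C_\alpha,\ \beta\ne\alpha).
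\end{equation}
The class of $x$ under $G_\alpha\oo$ has rank at most $e$ and degree one, and is
closed under inversion. If \eqref{strict} fails, the $D_{\alpha\beta}\oo$-orbits
of $x$ and $x^{-1}$ are both generic in this class, so they coincide. Then an
element of $D_{\alpha\beta}$ inverts $x$, and $D_{\alpha\beta}$ has an
involution. This proves \eqref{strict}.

Let $\mathcal X$ be the set of subgroups $X\le G$ that are generated by those
$L_\gamma$ which are subnormal in $X$. It includes the trivial group, and its
members are connected and definable. Order $\mathcal X$ by the relation ``is
subnormal in''. By finiteness of rank, each member is subnormal in a maximal
member. If the maximal member is unique, it is normal in $G$ and we are done.

Suppose not. Choose $K\in\mathcal X$ of largest rank subject to being subnormal
in two distinct maximal members $X_1,X_2$. Then $K$ is proper in both. Let $\Pi$
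be the set of $\gamma\in\Omega$ such that
$$L_\gamma\le N(K),\qquad L_\gamma\not\le K,\qquad
L_\gamma\text{ is subnormal in }KL_\gamma.$$
For $\gamma\in\Pi$ the group $KL_\gamma$ belongs to $\mathcal X$. By the choice
of $K$ it is subnormal in a unique maximal member $X(\gamma)$. The group $N(K)$
acts on $\Pi$, and $X(\gamma^g)=X(\gamma)^g$ for $g\in N(K)$.

Both $X_1$ and $X_2$ have the form $X(\gamma)$. To see this for $X_1$, put
$K_0=X_1$ and $K_{s+1}=\gen{K^{K_s}}$, and let $n\ge1$ be least with $K_n=K$.
Then $K_{n-1}$ is generated by groups $L_\gamma$ subnormal in $X_1$, since it is
either $X_1$ or generated by $X_1$-conjugates of $K$. Take one such $L_\gamma$
not contained in $K$. As $K$ is normal in $K_{n-1}$, we have $\gamma\in\Pi$, and
$KL_\gamma$ is subnormal in $K_{n-1}$. So $X(\gamma)=X_1$.

We may therefore choose $\alpha,\beta\in\Pi$ with $X(\alpha)\neq X(\beta)$ and,
subject to this, with $\rk D_{\alpha\beta}$ maximal. Let $x\in\mathcal C_\alpha$.
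Then $\beta^x\in\Pi$. By \eqref{strict} and Lemma \ref{growth}, either
$\beta^x=\beta$ or $\rk D_{\beta\beta^x}>\rk D_{\alpha\beta}$. In both cases
$$X(\beta)^x=X(\beta^x)=X(\beta).$$
Thus $L_\alpha$ normalizes $X(\beta)$. By symmetry, $L_\beta$ normalizes
$X(\alpha)$.

Now $Y=\gen{K,L_\alpha,L_\beta}$ normalizes $X(\alpha)$. So $KL_\alpha$ is
subnormal in the normal subgroup $X(\alpha)\cap Y$ of $Y$. Likewise $KL_\beta$ is
subnormal in $Y$. Hence $Y\in\mathcal X$, and a maximal member in which $Y$ is
subnormal equals both $X(\alpha)$ and $X(\beta)$. This is a contradiction.
\end{proof}

\subsection{Finitely many involutions}

The case $e=0$ needs a separate argument. For minimal connected simple groups it
is Case I of \cite{BCJ}.

\begin{proposition}\label{finite}
If $G$ has odd type and $I(M)$ is finite, then $|I(M)|=1$.
\end{proposition}

\begin{proof}
Take a counterexample of least rank, which we may suppose saturated. By Lemma
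\ref{midpoint}(2), $C(i)=M\oo$ for all $i\in I(M)$. So these involutions commute,
$M$ contains a four-group, and $M\neq M\oo$.

The set of pairs $(x,\gamma)$ with $x\in G_\gamma\setminus G_\gamma\oo$ has rank
$\rk G$. For such a pair $d(x)$ has no involutions, by Lemma \ref{midpoint}(2),
so $x$ is not generic, by Fact \ref{generic}. Hence some $x\in M\setminus M\oo$
has infinitely many fixed points.

For each fixed point $\alpha$ of $x$ choose $i_\alpha\in I_\alpha$. The pairs
$(i_\alpha,i_\alpha^x)$ lie in finitely many $G$-classes. So they are all
conjugate for $\alpha$ in some infinite set $F$. Take distinct
$\alpha,\beta\in F$, let $g$ conjugate the first pair to the second, and let
$w\in W_{\alpha\beta}$ conjugate $i_\alpha$ to $i_\beta$. Then
$gw\in C(i_\alpha)=G_\alpha\oo$ centralizes $I_\alpha$, so $w$ conjugates
$i_\alpha^x$ to $i_\beta^x$. So does $w^x$, and therefore $w^x=w$. Varying
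$\beta$, we see that $L=C(x)$ has infinitely many involutions.

Let $w\in L\cap I_\gamma$. Then $x\in G_\gamma\oo$, so $I_\gamma\subseteq L$. The
group $L\cap G_\gamma$ is strongly embedded in $L$, so the involutions of $L$
form a single infinite class. It follows that $L\oo\not\le G_\gamma$. By Lemma
\ref{midpoint}(3), $L\oo$ contains an involution, and hence all the involutions
of $L$. By Fact \ref{BBC} it has odd type. So $L\oo$, with its subgroup
$L\oo\cap G_\gamma$, is again a counterexample. By minimality $x$ is central in
$G$. But then $x\in C(i)=M\oo$, a contradiction.
\end{proof}

\section{Weighted configurations}\label{sec:sg}

Suppose that in a finite subset of a complex projective space, each point is
joined to a proportion $\delta$ of the others by lines containing a third point.
Then the span has dimension $O(1/\delta)$ \cite{DSW}, and in fact vector space
dimension less than $4/\delta$ \cite{DGOS}. We need a version with weights. The
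proof uses the isotropic position of Barthe and Forster \cite{Ba,Fo}.

Let $\Phi$ be a finite nonempty subset of $\mathbb P^{r-1}(\Qq_2)$, with weights
$m_S>0$ for $S\in\Phi$ and total weight $m$. By a {\em line} we mean a line
containing at least two points of $\Phi$. For $S\in\Phi$ on a line $\Lambda$, let
$t(S,\Lambda)$ be the weight left on $\Lambda$ after deleting $S$ and one of the
heaviest remaining points.

\begin{proposition}\label{SG}
Suppose some $\zeta\in\mathrm{GL}_r(\Qq_2)$ acts irreducibly on $\Qq_2^r$ and
preserves $\Phi$ with its weights. Then for some $S\in\Phi$,
$$\sum_{\Lambda\ni S}t(S,\Lambda)\le\frac{2m}{r}.$$
\end{proposition}

\begin{proof}
Scale the weights so that $m=1$. Put $q=1/|\Phi|$ and $\mu_S=m_S+q$, so that
$\sum\mu_S=2$. Embed $\Qq_2$ in $\Cc$ as a field, and represent each $S$ by a
vector $a_S\in\Cc^r$. For $g\in\mathrm{SL}_r(\Cc)$ define
$$f(g)=\sum_S\mu_S\log|ga_S|,\qquad v_S=\frac{ga_S}{|ga_S|},\qquad
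\Theta=\sum_S\mu_Sv_Sv_S^*.$$

By irreducibility, the points $S,\zeta S,\dots,\zeta^{r-1}S$ are independent for
each $S$. By invariance of $\mu$,
$$f(g)=\frac1r\sum_S\mu_S\log\prod_{k=0}^{r-1}|ga_{\zeta^kS}|.$$
So $f$ is bounded below, by Hadamard's inequality. For a traceless Hermitian
matrix $A$ of norm one we have
$$f(e^{\tau A}g)=f(g)+\tau\tr(A\Theta)+O(\tau^2),$$
uniformly in $g$ and $A$. If the traceless part of $\Theta$ were bounded away
from zero, we could always lower $f$ by a fixed amount. Since $\tr\Theta=2$, it
follows that for any $\epsilon>0$ we can choose $g$ with
\begin{equation}\label{iso}
\sum_{S,S'}\mu_S\mu_{S'}|\gen{v_S,v_{S'}}|^2=\tr\Theta^2\le\frac4r+\epsilon.
\end{equation}

Let $E_\Lambda$ be the part of this sum coming from ordered pairs of distinct
points on $\Lambda$. We claim that
\begin{equation}\label{line}
E_\Lambda\ge2q\sum_{S\in\Lambda}t(S,\Lambda).
\end{equation}
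Number the points of $\Phi$ on $\Lambda$ so that
$m_1\ge m_2\ge\dots\ge m_{n+2}$. Put $h=\sum_{a\ge3}m_a$ and
$s=\sum_{a\ge3}\mu_a=h+nq$. Then
$$\sum_{S\in\Lambda}t(S,\Lambda)=2h+\sum_{a\ge3}(m_2+h-m_a)=nh+h+nm_2.$$
Set $x_1=\mu_2$, and $x_a=\mu_a$ for $a\ge2$. The Hermitian matrix
$\sum x_av_av_a^*$ has rank two, so the trace of its square is at least
$\frac12(\sum x_a)^2$. As $x_a\le\mu_a$,
$$E_\Lambda\ge\frac12\Bigl(\sum x_a\Bigr)^2-\sum x_a^2
=\frac{s^2}2+\sum_{a\ge3}(2\mu_2\mu_a-\mu_a^2).$$
Here $s^2/2\ge2qnh$, and for $a\ge3$,
$$2\mu_2\mu_a-\mu_a^2=\mu_a^2+2\mu_a(m_2-m_a)\ge4qm_a+2q(m_2-m_a)=2q(m_a+m_2).$$
Adding these gives \eqref{line}.

Sum \eqref{line} over all lines and apply \eqref{iso}. The average over
$S\in\Phi$ of $\sum_{\Lambda\ni S}t(S,\Lambda)$ is at most $2/r+\epsilon/2$. As
$\epsilon$ is arbitrary, the result follows.
\end{proof}

\section{Roots}\label{sec:roots}

We work in the following setting, to which we reduce in \S\ref{sec:reduction}.

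\begin{hypothesis}\label{hyp}
$G$ is a connected group of finite Morley rank and odd type with $\hat O(G)=1$,
and $M$ is strongly embedded in $G$. A maximal $2$-torus $T$ of $M$ has Pr\"ufer
rank $r\ge2$ and satisfies $[M\oo,T]\le H$, where $H=\hat O(M)$.
\end{hypothesis}

\subsection{Centralizers}

Let $V=\Omega_1(T)$. A {\em character} will be a nontrivial homomorphism
$V\to\{\pm1\}$. For a character $\lambda$ and a definable $V$-invariant subgroup
$J\le H$, put
$$J^\lambda=\{x\in J:x^v=x^{\lambda(v)}\text{ for all }v\in V\}.$$
Lemmas \ref{BW}(1) and \ref{Borel} give
\begin{equation}\label{weights}
\rk J^\lambda=\rk C_J(\ker\lambda)-\rk C_J(V),\qquad
\rk J-\rk C_J(V)=\sum_\lambda\rk J^\lambda.
\end{equation}
Suppose that a subtorus $S\le T$ also normalizes $J$, and that $\lambda$ is
nontrivial on $V\cap S$. Then $C_J(S)^\lambda=\{1\}$. Apply Lemma \ref{Borel} to
the action of $S$ on $C_J(\ker\lambda)$ and on $C_J(V)$, and subtract. We get
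\begin{equation}\label{walls}
\rk J^\lambda=\sum_{R\text{ a wall of }S}\rk C_J(R)^\lambda.
\end{equation}

\begin{lemma}\label{setup}
Assume Hypothesis \ref{hyp}. Then $M$ is disconnected, $M\oo=HC(V)$, and $N_M(T)$
is transitive on $V^\#$. The sets $H^\lambda$ all have the same rank $u>0$, and
$e=2^{r-1}u$.
\end{lemma}

\begin{proof}
Transitivity follows from Facts \ref{basic}(3) and \ref{se}. Distinct elements of
$V$ are not conjugate in $M\oo$, since $V$ embeds in the center of $M\oo/H$. So
$M\ne M\oo$. The Frattini argument for $HV\trianglelefteq M\oo$ gives
$M\oo=HN_{M\oo}(V)=HC(V)$.

An automorphism of $V$ fixes as many characters as involutions. So $N_M(T)$ is
also transitive on characters, and the $H^\lambda$ have a common rank $u$. For
$v\in V^\#$ we have
$$e=\rk H-\rk C_H(v)=\sum_{\lambda(v)=-1}\rk H^\lambda=2^{r-1}u.$$
Finally, $e>0$ by Proposition \ref{finite}.
\end{proof}

If $y$ lies in one of the sets $H^\lambda$, then $C_H(y)$ is $V$-invariant. We put
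$$\theta(y)=\sum_\chi\bigl(u-\rk C_H(y)^\chi\bigr),$$
where $\chi$ runs over all characters.

\begin{lemma}\label{lower}
Assume Hypothesis \ref{hyp}. If $1\ne y\in H^\lambda$, then
$\theta(y)>(2^{r-1}-1)u$.
\end{lemma}

\begin{proof}
The $C(V)$-class of $y$ lies in $H^\lambda$, so $\rk C(V,y)\ge\rk C(V)-u$. The
subgroups $C_H(y)$ and $C(V,y)$ of $C_M(y)$ meet in $C_H(V,y)$. By
\eqref{weights},
$$\rk C_M(y)\ge\sum_\chi\rk C_H(y)^\chi+\rk C(V)-u.$$
On the other hand, $\rk M=(2^r-1)u+\rk C(V)$. Hence $\rk y^M\le\theta(y)+u$.

If the lemma fails, then $\rk y^M\le e$. By Theorem \ref{subnormal}, the group
$L=\gen{y^M}\le H$ is connected, definable and subnormal in $G$. The terms of the
series of iterated normal closures of $L$ in $G$ are connected and definable.
Moving up this series gives $L\le\hat O(G)=1$, a contradiction.
\end{proof}

\subsection{Root elements}

For a wall $S$ of $T$, let $\lambda_S$ be the character with kernel $V\cap S$, and
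put
$$P_S=C_H(S)^{\lambda_S},\qquad m_S=\rk P_S.$$
Call $S$ a {\em root} if $m_S>0$, and let $\Phi$ be the set of roots.

Let $R$ be a subtorus of $T$. Apply \eqref{walls} to the action of $T$ on
$C_H(R)$. A wall $S$ not containing $R$ has $SR=T$ and contributes nothing. So
\begin{equation}\label{mult}
\rk C_H(R)^\lambda=\sum_{S\ge R,\ \lambda_S=\lambda}m_S.
\end{equation}
In particular $\Phi$ is finite, of total weight $m=(2^r-1)u$.

Under duality with $\mathrm{Hom}(T,\Zz(2^\infty))\cong\Zz_2^r$, the walls of $T$
are the points of $\mathbb P^{r-1}(\Qq_2)$ and the subtori of corank two are its
lines. So the notation $t(S,R)$ of \S\ref{sec:sg} applies when $R$ is a wall of
the root $S$. We set $t(S,R)=0$ if $S$ is the only root containing $R$.

\begin{lemma}\label{upper}
Assume Hypothesis \ref{hyp}. For each root $S$ there is $y\in P_S\setminus\{1\}$
with
$$\theta(y)\le u+2\sum_{R\text{ a wall of }S}t(S,R).$$
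\end{lemma}

\begin{proof}
Let $R$ be a wall of $S$ and put $J=C_H(R)$. Three characters are trivial on
$V\cap R$. Call them $\lambda_1=\lambda_S$, $\lambda_2$ and $\lambda_3$, and put
$w_a=\rk J^{\lambda_a}$. For $y\in P_S$ set
$$\rho_R(y)=\bigl(w_2-\rk C_J(y)^{\lambda_2}\bigr)
+\bigl(w_3-\rk C_J(y)^{\lambda_3}\bigr).$$
The character $\lambda_S$ contributes at most $u$ to $\theta(y)$. For the other
characters, apply \eqref{walls} to the action of $S$ on $H$ and on $C_H(y)$. This
gives
$$\theta(y)\le u+\sum_R\rho_R(y).$$
By \eqref{mult}, $\rho_R$ vanishes unless $R$ lies in a second root. Only
finitely many $R$ do. So it suffices to show, for each of these, that
$\rho_R(y)\le2t(S,R)$ for all $y\in P_S$ outside a set of rank less than $m_S$.

Choose $i,j\in V$ with
$$\lambda_1(i)=\lambda_2(j)=1,\qquad\lambda_1(j)=\lambda_2(i)=-1.$$
By Lemma \ref{BW}(1), the class of $i$ under $C_J(j)$ is $X=iJ^{\lambda_2}$, of
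rank $w_2$. The set $J^-$ of elements of $J$ inverted by $j$ has rank $w_1+w_3$.
Suppose that for some $k$ the definable set
$$Z=\{y\in P_S:\rk C_J(y)^{\lambda_2}=k\}$$
has rank $m_S$, and consider
$$\mathcal P=\{(y^c,i^c):y\in Z,\ c\in C_J(j)\}\subseteq J^-\times X.$$
Each fiber over $X$ contains a conjugate of $Z$, so $\rk\mathcal P\ge m_S+w_2$.
The two entries of a pair in $\mathcal P$ commute, and for $y\in Z$ the elements
of $X$ commuting with $y$ form the set $iC_J(y)^{\lambda_2}$. So the fibers over
$J^-$ have rank at most $k$, and $\rk\mathcal P\le w_1+w_3+k$.

Thus, outside a subset of $P_S$ of smaller rank,
$$w_2-\rk C_J(y)^{\lambda_2}\le w_1+w_3-m_S,$$
and so $\rho_R(y)\le2(w_1+w_3-m_S)$, as $w_1\ge m_S$. By symmetry we may also
assume $\rho_R(y)\le2(w_1+w_2-m_S)$.

The total weight of the line $R$ is $w=w_1+w_2+w_3$. Let $S'$ be a heaviest root
on it other than $S$, so that $t(S,R)=w-m_S-m_{S'}$. If $\lambda_{S'}$ is
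$\lambda_2$ or $\lambda_3$, then $m_{S'}\le w_2$ or $m_{S'}\le w_3$ respectively,
and the corresponding bound gives $\rho_R(y)\le2t(S,R)$. If
$\lambda_{S'}=\lambda_1$, then $\rho_R(y)\le w_2+w_3\le t(S,R)$.
\end{proof}

\begin{proposition}\label{eight}
Under Hypothesis \ref{hyp}, $r\le8$.
\end{proposition}

\begin{proof}
Suppose $r\ge9$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $2$
has order $r$. As $N_M(T)$ is transitive on $V^\#$, some $\zeta\in N_M(T)$ acts
on $V$ with order $\ell$, and therefore irreducibly. So $\zeta$ normalizes no
proper nontrivial subtorus of $T$. That is, it is irreducible on $\Qq_2^r$. It
preserves the roots and their weights. By Proposition \ref{SG} and Lemmas
\ref{lower} and \ref{upper},
$$2^{r-1}-1<1+\frac{4(2^r-1)}r.$$
For $r\ge9$ this implies $2^r/18<2$, which is false.
\end{proof}

\subsection{Reduction}\label{sec:reduction}

\begin{lemma}\label{dichotomy}
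Let $M$ be a group of finite Morley rank and odd type with one class of
involutions. Let $T$ be a maximal $2$-torus of $M$, of Pr\"ufer rank $r$, and put
$\bar M=M/\hat O(M)$. Then either $\bar T$ is central in $\bar M\oo$, or $\bar M$
has a normal definable quasisimple subgroup with finite center and Pr\"ufer
$2$-rank $r$.
\end{lemma}

\begin{proof}
The involutions of $\bar M$ lift to involutions, so they are conjugate, and
$\hat O(\bar M)=1$. Suppose $\bar M$ has a nontrivial connected definable abelian
normal subgroup. Its $2$-torsion is a nontrivial normal $2$-torus. This contains
every involution, so it equals $\bar T$, and $\bar T$ is central in $\bar M\oo$.

Otherwise $F(\bar M\oo)$ is finite, and $E(\bar M\oo)$ is a central product of
connected quasisimple groups $E_1,\dots,E_n$ with finite centers, where $n\ge1$.
Each $E_a$ has an involution. By Fact \ref{BBC}, $T_a=(\bar T\cap E_a)\oo$ has
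Pr\"ufer rank $r_a\ge1$, and $\sum r_a\le r$. The group $N(\bar T)$ permutes the
$T_a$ and is transitive on the involutions of $\bar T$. Hence
$2^r-1\le\sum(2^{r_a}-1)$. This forces $n=1$ and $r_1=r$.
\end{proof}

\begin{theorem}\label{general}
Let $G$ be a connected group of finite Morley rank and odd type with a strongly
embedded subgroup $M$, and suppose that $r=\pr_2(G)\ge 9$. Then $M$ has a
nonalgebraic definable simple section of Pr\"ufer $2$-rank $r$.
\end{theorem}

\begin{proof}
By Lemma \ref{midpoint}(3) we have $\hat O(G)\le M$, and $M/\hat O(G)$ is
strongly embedded in $G/\hat O(G)$. So we may suppose $\hat O(G)=1$. Proposition
\ref{eight} excludes the first case of Lemma \ref{dichotomy}. Let $E$ be the
quasisimple group in the second case.

If $E/Z(E)$ is algebraic, then so is $E$, by \cite{AC}. All its involutions are
conjugate under automorphisms. In characteristic different from $2$, the only
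quasisimple algebraic groups with this property are of type $A_1$, $A_2$ or $G_2$
(\cite[Table 4.3.1]{GLS}; see \cite[\S5]{BC}). These have Pr\"ufer $2$-rank at
most two. So $E/Z(E)$ is not algebraic.
\end{proof}

\section{Small Pr\"ufer rank}\label{sec:small}

We need the following results of Burdges and Cherlin.

\begin{fact}[{\cite[\S\S4, 6]{BC}}]\label{source}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type.
\begin{enumerate}
\item If $\pr_2(G)\ge2$ and $G$ has a strongly embedded subgroup, then every
proper definable connected simple section of $G$ has degenerate type.
\item Suppose $G$ contains an elementary abelian group of order $8$. If
$\Gamma_U<G$ for some four-group $U$, or if the weak $2$-generated core of $G$ is
proper, then $G$ has a strongly embedded subgroup.
\end{enumerate}
\end{fact}

We also need two facts about linear groups.

\begin{fact}[{\cite[Theorem 9.5]{BN}}]\label{linear}
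Let a connected group $P$ act faithfully on a $P$-minimal abelian group $W$, in a
structure of finite Morley rank. If $P$ has an infinite definable abelian normal
subgroup, then $W$ is a finite dimensional vector space over a definable
algebraically closed field, and $P$ acts linearly.
\end{fact}

\begin{fact}[Larsen--Pink inequality; \cite{HW}]\label{LP}
Let $\Sigma$ be a simple algebraic group over an infinite field of finite Morley
rank, and $\Delta$ a definable Zariski dense subgroup. Then every Zariski closed
$Y\subseteq\Sigma$ satisfies
$$\rk(Y\cap\Delta)\le\frac{\dim Y}{\dim\Sigma}\,\rk\Delta.$$
\end{fact}

\begin{proof}
As \cite{HW} deals with abstract dimensions, we recall the argument in this case.
Let $c$ be the maximum of $\rk(Y\cap\Delta)/\dim Y$ over irreducible closed $Y$
of positive dimension. Take $Y$ of largest dimension attaining it, with $1\in Y$.
We must show that $Y=\Sigma$.

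If not, then $Y$ is not a normal subgroup, so $Y'=\overline{YgY}$ has larger
dimension than $Y$ for $g$ in a nonempty open set. Take such a $g$ in $\Delta$.
Stratifying a projection shows that $\rk(Z\cap\Delta^2)\le c\dim Z$ for closed
$Z\subseteq\Sigma^2$. So each nonempty open subset of $Y^2$ meets $\Delta^2$ in
rank $2c\dim Y$. On a suitable such subset, the map $(a,b)\mapsto agb$ has fibers
of dimension $2\dim Y-\dim Y'$. Hence $\rk(Y'\cap\Delta)\ge c\dim Y'$, contrary
to the choice of $Y$.
\end{proof}

\begin{lemma}\label{perfect}
In Fact \ref{LP}, if $\Delta$ is connected then it is perfect.
\end{lemma}

\begin{proof}
Let $g\in\Delta$ be noncentral, let $Y$ be the closure of $g^\Sigma$, and put
$\kappa=\dim Y/\dim\Sigma>0$. Fact \ref{LP} applied to $C_\Sigma(g)$ gives
$\rk g^\Delta\ge\kappa\rk\Delta$. The derived group $\Delta'$ is also definable
and dense, and $g^{-1}g^\Delta\subseteq g^{-1}Y\cap\Delta'$. So
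$\rk g^\Delta\le\kappa\rk\Delta'$. Hence $\Delta'=\Delta$.
\end{proof}

\begin{theorem}\label{small}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type with a
strongly embedded subgroup $M$, and suppose that $\pr_2(G)\ge2$. Then a maximal
$2$-torus of $M$ acts with finite kernel on some definable simple section of $M$
of degenerate type.
\end{theorem}

\begin{proof}
By Fact \ref{source}(1), the connected simple sections of $M$ have no
involutions. So Hypothesis \ref{hyp} holds, by Lemma \ref{dichotomy}. We keep its
notation.

As $u>0$, the group $V$ does not centralize $H$. Let $A\le H$ be minimal among
the connected definable normal subgroups of $M\oo$ not centralized by $V$. By
\eqref{weights} we can choose $1\ne y\in A^\lambda$ for some $\lambda$. Suppose
$v\in V^\#$ centralizes $A$. Then so does $[H,v]$, which contains $H^\chi$ for
the $2^{r-1}$ characters with $\chi(v)=-1$. This gives
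$\theta(y)\le(2^{r-1}-1)u$, contrary to Lemma \ref{lower}. So $V$ acts faithfully
on $A$.

Let $B$ be a maximal proper connected definable $M\oo$-invariant subgroup of $A$,
and put $\bar A=A/B$. As $V$ centralizes $B$, it acts faithfully on $\bar A$. If
$\bar A$ is nonabelian, then it is quasisimple with finite center, since $M\oo$
is connected. In this case $V$, and therefore $T$, acts faithfully on
$\bar A/Z(\bar A)$, and we are done.

So suppose $\bar A$ is abelian, and let $P$ be the group induced on it by $M\oo$.
Then $F(P)=Z(P)$. This is clear if $F(P)$ is finite. Otherwise $P$ is linear and
irreducible by Fact \ref{linear}, so its Zariski closure is connected and
reductive, and the claim follows again. Hence $C_P(E(P))=Z(P)$.

A central involution of $P$ must invert $\bar A$. As $r\ge2$, the image of $T$ is
therefore not central. So $T$ acts nontrivially on some component $L$ of $P$, and
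$L$ is normal in $P$. We show that $T$ has finite kernel on $L/Z(L)$.

If not, a nontrivial subtorus $T_0\le T$ centralizes $L$. Write $P_1$ for the
product of $L$ with the image of $d(T)$. An involution of $T_0$ inverts an
infinite $P_1$-invariant subgroup of $\bar A$. Choose a $P_1$-minimal subgroup
$W$ of it. Then $d(T_0)$ induces an infinite central subgroup of $P_1/C_{P_1}(W)$,
so $P_1$ acts linearly on $W$, by Fact \ref{linear}. Also $L$ acts nontrivially
on $W$, since the $P$-invariant group $C_{\bar A}(L)$ is finite.

The Zariski closure of the image of $P_1$ in $\mathrm{GL}(W)$ is thus connected
and nonsolvable. So there is a definable homomorphism $\pi$ from $P_1$ onto a
dense subgroup of a simple algebraic group of adjoint type. As $P_1/L$ is
abelian, Lemma \ref{perfect} gives $\pi(P_1)=\pi(L)$. This group is centerless,
so it is isomorphic to $L/Z(L)$ and has no involutions. Therefore $T$ maps
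trivially under $\pi$, and $[L,T]\le Z(L)$. As $L$ is perfect, $T$ centralizes
$L$, a contradiction.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of the Strong Embedding Theorem]
If $\pr_2(G)\ge9$, Theorem \ref{general} gives a proper definable simple section
of $G$ which is neither algebraic nor of degenerate type. This is impossible in
an $L^*$-group.
\end{proof}

\begin{proof}[Proof of the $L^*$ Generation Theorem]
By the Strong Embedding Theorem, $G$ has no strongly embedded subgroup. Now apply
Fact \ref{source}(2).
\end{proof}

\end{document}
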